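# A short proof that arbitrary arrow update logic is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Ditmarsch, van der Hoek and Kuijer proved that satisfiability in arbitrary arrow update logic (AAUL) is co-RE-hard. We give a short proof, using three agents instead of six. It rests on one observation: on serial models with a constant valuation, a one-line AAUL formula says that $\varphi$ holds at every reachable state. One further conjunct shows that satisfiability is $\Sigma^1_1$-hard, so AAUL has no recursive axiomatization.

## 1. Introduction

Arrow update logic [8] extends modal logic with updates that delete arrows from a Kripke model. AAUL [2] adds a quantifier $[\updownarrow]$ over these updates.

**Previous results.** Van Ditmarsch, van der Hoek and Kuijer [3] proved that AAUL satisfiability over all Kripke models is co-RE-hard when there are at least six agents. Theirs is the only proof I know of. It reduces from the tiling problem, and its main difficulty is to impose local conditions throughout an infinite grid. To do this, it forces one auxiliary state to see every grid point up to modal equivalence. This takes an analysis of several successive updates and a comparison of modal with propositional distinguishability. In the arXiv version, the formula has 24 top-level conjuncts, and its model uses a separate atom for each grid point.

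Kuijer [9] gave a more direct grid encoding for AAUL *extended with common knowledge*, where reachability is a primitive operator. He showed that the validities of this extension are not recursively enumerable. Both [3] and [9] leave the same question open for AAUL itself. Galimullin and Kuijer [4] used recurring tilings to prove $\Sigma^1_1$-hardness for arbitrary public announcement logic, again with common knowledge added.

**Results.** We work over all Kripke models, as in [3], and assume at least three agents.

> **Theorem 1.** The satisfiability problem of AAUL is co-RE-hard, and hence undecidable.

> **Theorem 2.** The satisfiability problem of AAUL is $\Sigma^1_1$-hard.

Theorem 1 is the main theorem of [3], with a weaker hypothesis on the number of agents. Its new proof occupies Sections 3 and 4, and uses no external result except the hardness of tiling. Theorem 2 is, to my knowledge, new. It answers the open question above.

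**The idea.** To check that $\varphi$ holds everywhere, delete the outgoing arrows of each state where it fails. Every failure becomes a dead end. A dead end, however distant, is detected by some modal formula, and $[\updownarrow]$ lets us test all modal formulas at once. The test succeeds only if all reachable states look alike. We therefore record tiles by *arrows*, which the same update erases, rather than by atoms, which no update can erase.

These two steps are the new ingredients. They replace the auxiliary state and all the formulas that control it. The subformulas $\Diamond\top\wedge[\updownarrow]\Box\Diamond\top$ and $\mathit{comm}$ used below come from [9], and close variants appear in [3]. There they express reflexivity and commutation up to modal equivalence.

## 2. Definitions

**The logic.** Syntax and semantics are those of [3]. Fix a countable set of atoms $p$ and a finite set of agents $c$, including three distinct agents $x,y,a$. Formulas are given by
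$$\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_c\varphi\mid[U]\varphi\mid[\updownarrow]\varphi .$$
An *update* $U$ is a finite nonempty set of clauses $(\varphi,c,\psi)$, where $\varphi$ and $\psi$ are formulas. As in [3, Definition 1], these formulas may contain $[\updownarrow]$, and we make use of this. A formula or update is *quantifier-free* if it does not contain $[\updownarrow]$. The symbols $\top,\bot,\vee,\to,\Diamond_c$ are the usual abbreviations.

A model $M$ consists of a set of states, a valuation, and for each agent $c$ a binary relation, whose pairs we call $c$-arrows. The model $M*U$ has the same states and valuation. It keeps a $c$-arrow from $u$ to $v$ exactly when $M,u\models\varphi$ and $M,v\models\psi$ for some $(\varphi,c,\psi)\in U$. Atoms, connectives and boxes have their usual meaning, and
$$
\begin{aligned}
M,w\models[U]\varphi &\iff M*U,w\models\varphi,\\
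M,w\models[\updownarrow]\varphi &\iff M*U,w\models\varphi\ \text{ for every quantifier-free } U.
\end{aligned}
$$

**Tilings.** Let $T=\{1,\dots,k\}$ be a set of square tiles with coloured edges. Let $X(t)$ be the set of tiles whose west colour is the east colour of $t$. Let $Y(t)$ be the set of tiles whose south colour is the north colour of $t$. A *tiling* is a map $f:\mathbb N^2\to T$ such that, for all $i,j$,
$$f(i+1,j)\in X(f(i,j))\qquad\text{and}\qquad f(i,j+1)\in Y(f(i,j)).$$
Deciding whether a tiling exists is co-RE-complete [1]. This is the same problem as in [3]: by König's lemma, $\mathbb N^2$ and $\mathbb Z^2$ can each be tiled exactly when every finite square can.

## 3. Expressing "everywhere"

For a nonempty set $D$ of agents, write $\Box_D\varphi=\bigwedge_{d\in D}\Box_d\varphi$ and $\Diamond_D\varphi=\bigvee_{d\in D}\Diamond_d\varphi$. A $D$-arrow is a $d$-arrow with $d\in D$. Put
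$$U_\varphi:=\{(\varphi,d,\top):d\in D\},\qquad\quad G_D\varphi:=[U_\varphi]\big(\Diamond_D\top\wedge[\updownarrow]\Box_D\Diamond_D\top\big).$$
The update $U_\varphi$ keeps the $D$-arrows that start at $\varphi$-states and deletes all other arrows.

Call a formula *constant* on a set of states if it has the same truth value at all of them.

> **Lemma.** Let $S$ be the set of states of $M$ reachable from $w$ by zero or more $D$-arrows.
>
> (a) If $M,w\models G_D\varphi$, then $\varphi$ holds throughout $S$ and every atom is constant on $S$.
>
> (b) The converse holds provided that every state of $S$ has a $d$-successor for each $d\in D$.

*Proof.* Let $N=M*U_\varphi$.

(a) Let $\theta$ be quantifier-free with $N,w\models\theta$. In $N*U_\theta$, the state $w$ keeps all its $N$-arrows. Since $N,w\models[\updownarrow]\Box_D\Diamond_D\top$, each of its successors also keeps an outgoing arrow, and so satisfies $\theta$ in $N$. Thus $N,w\models\Box_D\theta$.

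Repeating this argument gives $N,w\models\Box_D^n\theta$ for all $n$. So $\theta$ holds in $N$ throughout the set $S'$ of states reachable from $w$ in $N$.

Take $\theta=\Diamond_D\top$. Every state of $S'$ has an outgoing arrow in $N$. It therefore satisfies $\varphi$ in $M$, and so has kept all its $D$-arrows. Hence $S'=S$, and $\varphi$ holds in $M$ throughout $S$. Taking $\theta=p$ or $\theta=\neg p$ shows that each atom $p$ is constant on $S$.

(b) The point is that all states of $S$ look alike in $N$, and no quantifier-free update can separate them. Call a model on the states of $M$ *uniform* if:

- every arrow starting in $S$ ends in $S$;
- every atom is constant on $S$;
- for each agent $c$, either all states of $S$ have a $c$-successor or none has.

By hypothesis $N$ is uniform and $N,w\models\Diamond_D\top$. Observe:

$(*)$ If $K$ is uniform and the formulas in the clauses of $U$ are constant on $S$ in $K$, then $K*U$ is uniform.

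Indeed, for each agent, $U$ keeps either all or none of the arrows starting in $S$.

By induction on length, every quantifier-free formula is constant on $S$ in every uniform model $K$. Atoms and connectives are immediate. The formula $\Box_c\theta$ is either vacuously true throughout $S$ or has the constant value of $\theta$. For $[U]\theta$, the induction hypothesis and $(*)$ show that $K*U$ is uniform, so $\theta$ is constant on $S$ there.

Hence, by $(*)$, the model $N*U$ is uniform for every quantifier-free $U$. If $w$ has a $d$-successor in this model, that successor lies in $S$ and so has a $d$-successor too. Thus $N,w\models[\updownarrow]\Box_D\Diamond_D\top$. ∎

## 4. Proof of Theorem 1

Represent the tile $t\in\{1,\dots,k\}$ by the formula
$$\tau_t:=\Diamond_a^{t}\top\wedge\Box_a^{t+1}\bot,$$
which says that the longest $a$-path from the current state has length $t$. These formulas are mutually exclusive, and each implies $\Diamond_a\top$. Define
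$$
\begin{aligned}
\mathit{tile}&:=\bigvee_{t\in T}\Big(\tau_t\wedge\Box_x\bigvee_{s\in X(t)}\tau_s\wedge\Box_y\bigvee_{s\in Y(t)}\tau_s\Big),\\
\mathit{comm}&:=[\updownarrow]\big(\Diamond_y\Diamond_x\Diamond_a\top\to\Box_x\Box_y\Diamond_a\top\big),\\
\Phi_T&:=G_{\{x,y\}}\big(\Diamond_x\top\wedge\Diamond_y\top\wedge\mathit{tile}\wedge\mathit{comm}\big),
\end{aligned}
$$
where an empty disjunction is $\bot$. The formula $\Phi_T$ is computable from $T$. We show that it is satisfiable if and only if a tiling exists.

**From a tiling to a model.** Given a tiling $f$, build $M_f$ as follows. Start with $\mathbb N^2$, with $x$-arrows $(i,j)\to(i+1,j)$ and $y$-arrows $(i,j)\to(i,j+1)$. Attach to each $(i,j)$ an outgoing $a$-path of length $f(i,j)$ through fresh states. Make all atoms false everywhere.

Each $(i,j)$ satisfies $\Diamond_x\top\wedge\Diamond_y\top\wedge\mathit{tile}$ by construction. It also satisfies $\mathit{comm}$: after any update, every remaining $yx$-path or $xy$-path from $(i,j)$ ends at the same state $(i+1,j+1)$. Part (b) of the Lemma gives $M_f,(0,0)\models\Phi_T$.

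**From a model to a tiling.** Suppose $M,w\models\Phi_T$, and let $S$ be the set of states reachable from $w$ by $x$- and $y$-arrows. By part (a) of the Lemma, $\Diamond_x\top\wedge\Diamond_y\top\wedge\mathit{tile}\wedge\mathit{comm}$ holds throughout $S$.

For every $v\in S$ and every quantifier-free $\theta$,
$$M,v\models\Diamond_y\Diamond_x\theta\to\Box_x\Box_y\theta. \tag{1}$$
To see this, apply $\mathit{comm}$ to the update $\{(\top,x,\top),(\top,y,\top),(\theta,a,\top)\}$, which keeps all $x$- and $y$-arrows. By $\mathit{tile}$, every state of $S$ has an $a$-successor in $M$. So it satisfies $\Diamond_a\top$ after the update exactly when it satisfied $\theta$ before.

Choose an infinite $x$-path $w=w_{0,0},w_{1,0},w_{2,0},\dots$. For each $i$, choose an infinite $y$-path $w_{i,0},w_{i,1},w_{i,2},\dots$. All these states lie in $S$. Let $f(i,j)$ be the unique $t$ with $M,w_{i,j}\models\tau_t$. By $\mathit{tile}$, we have $f(i,j+1)\in Y(f(i,j))$.

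For the horizontal condition, we show by induction on $j$ that, for all quantifier-free $\theta$,
$$M,w_{i,j}\models\Box_x\theta\quad\Longrightarrow\quad M,w_{i+1,j}\models\theta. \tag{2}$$
For $j=0$ this holds because $w_{i+1,0}$ is an $x$-successor of $w_{i,0}$. Suppose that $w_{i,j+1}$ satisfies $\Box_x\theta$. It has an $x$-successor, so $w_{i,j}$ satisfies $\Diamond_y\Diamond_x\theta$, and hence $\Box_x\Box_y\theta$ by (1). By the induction hypothesis for $\Box_y\theta$, the state $w_{i+1,j}$ satisfies $\Box_y\theta$. So $w_{i+1,j+1}$ satisfies $\theta$, proving (2).

By $\mathit{tile}$, we may apply (2) to $\theta=\bigvee_{s\in X(f(i,j))}\tau_s$. This gives $f(i+1,j)\in X(f(i,j))$, so $f$ is a tiling. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Harel [5, 6] proved that the following problem is $\Sigma^1_1$-complete: given $T$, is there a tiling $f:\mathbb N^2\to T$ with $f(0,j)=1$ for infinitely many $j$? We show that such a tiling exists exactly when
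$$\Psi_T:=\Phi_T\wedge G_{\{y\}}\neg G_{\{y\}}\neg\tau_1$$
is satisfiable.

Suppose $M,w\models\Phi_T$, and let $S$ be as in Section 4. By part (a) of the Lemma, atoms are constant on $S$ and every state of $S$ has a $y$-successor. Now apply both parts with $D=\{y\}$. At any $v\in S$, a formula $G_{\{y\}}\varphi$ holds exactly when $\varphi$ holds at all states $y$-reachable from $v$. So, given $\Phi_T$, the second conjunct of $\Psi_T$ says:

(R) From every state $y$-reachable from $w$, some $\tau_1$-state is $y$-reachable.

If $f$ is a tiling with $f(0,j)=1$ infinitely often, then $M_f,(0,0)$ satisfies $\Phi_T$ and (R), and hence $\Psi_T$.

Conversely, suppose $M,w\models\Psi_T$. In Section 4 the $y$-path $w_{0,0},w_{0,1},\dots$ was arbitrary. By (R), we can build it by alternately taking one $y$-step and following a finite $y$-path to a $\tau_1$-state. The resulting tiling has $f(0,j)=1$ infinitely often. ∎

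> **Corollary.** With at least three agents, the set of valid AAUL formulas is $\Pi^1_1$-hard, and so is not recursively enumerable. Hence AAUL has no sound and complete proof system whose proofs are finite and effectively checkable.

Both reductions use Wang's tiles [7] only through the sets $X(t)$ and $Y(t)$. They depend on the freedom to use arbitrary accessibility relations, and we make no claim about restricted model classes such as S5.
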